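\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\title{Covering a Fast Robber with a Flow of Cops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A robber of speed 2 runs around the grid $[n]^2$, and a team of cops of speed 1 must have one of its members on his vertex at the end of every round. Gillott proved that the smallest such team has size $\Omega(n^{1.357})$ and $O(n^{1.999})$.

We close most of this gap by showing that $O(n^{1.392})$ cops suffice. The cops imitate a steady flow of fluid whose density peaks at the robber. We also raise the lower bound slightly, to $\Omega(n^{1.3573})$. On $[n]^d$ we show that $n^{(d+1)/2+o(1)}$ cops suffice, which answers a question of Gillott.
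\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In the classical game of Cops and Robbers, due to Nowakowski and Winkler \cite{NW} and Quilliot \cite{Q}, the cops have to land on the robber once. In the game of Covering they have to do so in every round, against a robber who is faster than they are. A round consists of the robber moving a distance at most $s$, and then each cop moving a distance at most $1$. The starting configuration is up to the cops, and they win if every round ends with a cop on the robber's vertex. We take $s=2$ except where we say otherwise, and `time $t$' means the end of round $t$.

We play on $[n]^d$ with the $l_\infty$ metric, and write $|x|$ for the $l_\infty$ norm. On a path the cops can do nothing clever. A robber sprinting from one end to the other never meets the same cop twice, so $\lceil n/2\rceil$ cops are needed. In two dimensions there is room to bring cops in from the side. Let $f(n)$ be the least number of cops that can win on $[n]^2$. Bollob\'as and Leader asked whether $f(n)=o(n^2)$, and Gillott \cite{G} showed that it is, by proving that $f(n)=O(n^{1.999})$. He also proved that $f(n)=\Omega(n^{\lambda})$ for every $\lambda<\log_2\frac{1+\sqrt{17}}{2}=1.35701\ldots$. We know of no later improvement to either bound.

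Section 1 improves both. Our main result is Theorem \ref{upper}, which says that $f(n)=O(n^{1.392})$. In Theorem \ref{lower} we show that $f(n)=\Omega(n^{1.3573})$, so the exponent in Gillott's lower bound is not the true one either. We do not determine the true exponent, but the range left open shrinks from $0.642$ to less than $0.035$. We also treat faster robbers, and the grid without diagonal edges.

The upper bound comes from an explicit divergence-free flow in the plane. Section 2 proves the general result behind this, Theorem \ref{transfer}, which turns such a flow, in any dimension, into a strategy for actual cops at the cost of a constant factor.

In Section 3 we turn to $[n]^d$, where Gillott proved bounds of order $n^{d/2}$ and $n^{d/2+1}$. He asked \cite[Question 5.1]{G} whether the upper exponent can be lowered by a constant independent of $d$. Theorem \ref{high} shows that any constant less than $1/2$ will do.

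Covering is the distance $0$ case of the Spy game \cite{Spy}. Cohen, Mc Inerney, Nisse and P\'erennes \cite{CMNP} studied the fractional version of that game, in which guards may be divided into arbitrarily small pieces. On the grid without diagonals they obtained a superlinear lower bound and, for fractional guards, a subquadratic upper bound. The idea of keeping a fixed density around the robber, decaying as a power of the distance from him, is theirs. It is also close in spirit to Gillott's observation that a hole in a formation of cops can travel faster than any cop. What we add is the choice of flows, and the passage from fractional cops to whole ones.

\section{Covering on $[n]^2$}

We begin with the lower bound. Gillott's robber sprints along the diagonal of a square and then turns off into one of a family of smaller squares, chosen so that no cop can be useful in two of them. We keep this plan, including his dyadic arrangement of the small squares. Gillott suggested that other shapes might do better, and we show that rectangles do. The gain comes from turning off a little early, into a rectangle whose sides are in the ratio $16:15$.

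\begin{theorem}\label{lower}
We have $f(n)=\Omega(n^{1.3573})$.
\end{theorem}

\begin{proof}
A \emph{run} is a $2$-Lipschitz map $\gamma:[0,T]\to\R^2$ with $\gamma(0)=0$, where $T$ depends on the run. For $0\le u\le T$ put
\[
D_u(\gamma)=\{z\in\R^2:|z-\gamma(T)|<T-u+3\}.
\]
Two runs $\gamma,\gamma'$ are \emph{separated} if, for some $u$, they are both defined and agree on $[0,u]$, and $D_u(\gamma)\cap D_u(\gamma')=\emptyset$. Let $M(a,b)$ be the largest number of pairwise separated runs with $D_0(\gamma)\subset[0,a]\times[0,b]$. The run $t\mapsto(2t,2t)$ with $T=3$ shows that $M(12,12)\geq1$.

We first show that $f(n)\ge M(n/2,n/2)$, which also shows that $M$ is finite. Fix a winning strategy for the cops. Walk the robber to a central vertex, call it the origin and restart the clock. A run counted by $M(n/2,n/2)$ has $2(T+3)\le n/2$. So the robber can visit $\lfloor\gamma(t)\rfloor$ at the times $t=0,1,\dots,\lfloor T\rfloor$ without leaving the grid, where we round each coordinate down. Assign to $\gamma$ a cop who is on the robber at the end of this play. At time $\lfloor u\rfloor$ the distance from this cop to $\gamma(T)$ is at most
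\[
(\lfloor T\rfloor-\lfloor u\rfloor)+1+2(T-\lfloor T\rfloor)<T-u+3,
\]
so he is in $D_u(\gamma)$. Runs that agree on $[0,u]$ produce the same cop positions at time $\lfloor u\rfloor$. Hence separated runs are assigned different cops, as required.

An \emph{$(a,b)$-packing} is a finite family of disjoint rectangles
\[
P_i=(t_i,t_i+a_i)\times(t_i-b_i,t_i)
\]
with $a_i>0$, $0<b_i\le t_i$, $3t_i+a_i\le a$ and $3t_i\le b$. Thus each $P_i$ lies below the diagonal and has a corner on it. The \emph{value} of the packing is $\sum_iM(a_i,b_i)$, and we write $S(a,b)$ for the largest possible value. We claim that
\begin{equation}\label{glue}
M(a,b)\ge S(a,b)+S(b,a).
\end{equation}
Take an $(a,b)$-packing. For each $i$, take a family of runs attaining $M(a_i,b_i)$, reflect them in the $x$-axis, and attach each of them to the end of the sprint $t\mapsto(2t,2t)$, $0\le t\le t_i$. The resulting runs $\gamma$ satisfy
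\begin{equation}\label{shadow}
D_u(\gamma)-(u,u)\subset P_i+[0,2(t_i-u)]^2\qquad(0\le u\le t_i).
\end{equation}
Do the same for a $(b,a)$-packing, and then reflect its rectangles and runs in the diagonal. Taking $u=0$ in \eqref{shadow}, all of our runs have $D_0(\gamma)\subset[0,a]\times[0,b]$.

Runs from the same rectangle are still separated. Now consider two different rectangles $P_i$ and $P_j$, with $t_i\le t_j$. By symmetry we may suppose that $P_i$ is below the diagonal. If $P_j$ is above the diagonal, then $P_i$ lies wholly below $P_j$. If $P_j$ is below the diagonal, then disjointness forces $P_i$ to lie wholly below or wholly to the left of $P_j$. In each case $P_i$ misses $P_j+[0,\infty)^2$. So \eqref{shadow} with $u=t_i$ shows that runs from $P_i$ are separated from runs from $P_j$. This proves \eqref{glue}.

Let $G(t)$ be the largest value of a $(3t,3t)$-packing whose rectangles lie in $[0,t]^2$. (For such rectangles the conditions $3t_i+a_i\le3t$ and $3t_i\le3t$ hold automatically.) We can combine such a packing with one rectangle that has a corner at $(t,t)$ and height $t$, and with another packing translated by $(t,t)$. This gives
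\begin{align}
G(2t)&\ge G(t)+M(t,t)+G(t),\label{Grec}\\
S(a,b)&\ge G(t)+M(a-3t,t)+S(a-3t,b-3t)\qquad(3t<a,\ 3t\le b).\label{Srec}
\end{align}
Write $H(x)=S(x,x)$. We apply \eqref{Srec} with $t=x$, $4x$ and $15x$ in turn, and use \eqref{glue} and the monotonicity of $S$, to get
\begin{align*}
S(4x,3x)&\ge G(x)+2H(x),\\
S(16x,15x)&\ge G(4x)+2H(4x)+S(4x,3x),\\
H(61x)&\ge G(15x)+S(16x,15x)+H(15x)+H(16x).
\end{align*}
Together with \eqref{Grec}, these yield
\begin{align*}
G(2x)&\ge2G(x)+2H(x),\\
H(61x)&\ge G(15x)+G(4x)+G(x)+H(16x)+H(15x)+2H(4x)+2H(x).
\end{align*}
Let $\lambda=1.3573$ and $g=2/(2^\lambda-2)$, so that $2g+2=2^\lambda g$. We have $2.56205<2^\lambda<2.56206$, $15^\lambda>39.473$ and $61^\lambda<265$. Hence
\[
g(15^\lambda+4^\lambda+1)+16^\lambda+15^\lambda+2\cdot4^\lambda+2>265.05>61^\lambda.
\]
By \eqref{Grec} and \eqref{Srec} with $t=12$, both $G(x)$ and $H(x)$ are at least $1$ when $x\ge48$. So for some $c>0$ we have $H(x)\ge cx^\lambda$ and $G(x)\ge cgx^\lambda$ whenever $48\le x\le61\cdot48$. The two recurrences let us repeatedly double the upper end of this range. Therefore $f(n)\ge2H(n/2)=\Omega(n^\lambda)$.
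\end{proof}

We now come to the upper bound. Think of the cops as a fluid, whose density at offset $x$ from the robber is always $\rho(x)$. If $\rho(x)$ has order $|x|^{\alpha-d}$, then there is a constant amount of fluid next to the robber, but only $O(n^\alpha)$ within distance $n$ of him.

When can such a density be maintained? Suppose that the robber sprints with velocity $(-2,\dots,-2)$. From his point of view, every coordinate of every cop's velocity lies between $1$ and $3$. So we need a steady flow with density $\rho$ and with velocities in $[1,3]^d$. If $\rho$ is symmetric, then this one sprint turns out to be the only case to check.

Let $k>1$ and $\alpha>1$. A \emph{$k$-flow of exponent $\alpha$} on $\R^d$ is a measurable function $\rho$ together with a measurable vector field $J$, with the following properties.
\begin{enumerate}
\item[(F1)] The function $\rho$ is homogeneous of degree $\alpha-d$, lies between two positive constants on $\{|x|=1\}$, and is unaffected by changing the sign of any coordinate.
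\item[(F2)] For each $i$ we have $\rho\le J_i\le k\rho$ almost everywhere.
\item[(F3)] We have $\int J\cdot\nabla\varphi=0$ for every smooth compactly supported $\varphi:\R^d\to\R$.
\end{enumerate}
Since $J$ is locally integrable, (F3) extends by mollification to Lipschitz $\varphi$ of compact support.

\begin{theorem}\label{upper}
We have $f(n)=O(n^{1.392})$.
\end{theorem}

We deduce this from the following theorem, whose proof occupies Section 2.

\begin{theorem}\label{transfer}
Let $s\ge2$ be an integer, and suppose that $\R^d$ has a $k$-flow of exponent $\alpha>1$ for some $k<\frac{s+1}{s-1}$. Then $O(n^\alpha)$ cops can win Covering on $[n]^d$ against a robber of speed $s$.
\end{theorem}

In the plane we can get (F3) for free by using a stream function. Ours is built so that, almost everywhere, at least one coordinate of the velocity is as large or as small as (F2) allows.

\begin{lemma}\label{plane}
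Let $k>1$, $0\le a<1$ and $0<\beta<1$, and put $b=(1+ka)/(1+a)$. Suppose that
\begin{equation}\label{close}
k(2b)^\beta-(k-1)(1+ka)^\beta=2,
\end{equation}
and that
\begin{equation}\label{side}
2(1+ka)^{1-\beta}\le k+1,\qquad 2^\beta(1+a)^{1-\beta}\ge1+1/k.
\end{equation}
Then $\R^2$ has a $k$-flow of exponent $1+\beta$.
\end{lemma}

\begin{proof}
For $x>0$ and $0\le y\le x$, define $\rho$ and $\psi$ by the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & 0\le y\le ax & ax<y\le x\\ \hline
\rho(x,\pm y) & \beta(x+ky)^{\beta-1} & \beta b^\beta(x+y)^{\beta-1}\\
\psi(x,-y) & (x+ky)^\beta & b^\beta(x+y)^\beta\\
\psi(x,y) & 2x^\beta-(x+ky)^\beta & kb^\beta\big((2x)^\beta-(x+y)^\beta\big)
\end{array}
\]
This defines both functions on the wedge $x\ge|y|$. Extend $\rho$ to be invariant under the symmetries of the square. Then (F1) holds with $\alpha=1+\beta$.

The function $\psi$ is continuous on the wedge. Indeed, the formulae agree on the $x$-axis, they agree at $(x,-ax)$ by the choice of $b$, and they agree at $(x,ax)$ by \eqref{close}. Extend $\psi$ to the plane by the rules
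\[
\psi(y,x)=-\psi(x,y),\qquad\psi(-x,-y)=-\psi(x,y).
\]
These are consistent on the line $y=x$, where $\psi$ vanishes, and on the line $y=-x$, where the two rules coincide. So $\psi$ is continuous, is locally Lipschitz away from the origin, and has locally integrable gradient. It follows that $J=(-\partial_2\psi,\partial_1\psi)$ satisfies (F3).

The first rule interchanges the two coordinates of $J$, and the second leaves $J$ unchanged. So we need only check (F2) on the wedge. Writing $z=y/x$ and differentiating, we find these values of $J/\rho$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & 0<z<a & a<z<1\\ \hline
\text{at }(x,-y) & (k,\,1) & (1,\,1)\\
\text{at }(x,y) & \big(k,\ 2(1+kz)^{1-\beta}-1\big) & \big(k,\ k(2^\beta(1+z)^{1-\beta}-1)\big)
\end{array}
\]
The two non-constant expressions increase with $z$. The first equals $1$ at $z=0$, and is at most $k$ at $z=a$ by \eqref{side}. The second is at least $1$ at $z=a$ by \eqref{side}, and equals $k$ at $z=1$. So (F2) holds.
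\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Take $a=1/5$. When $k=3$, the left side of \eqref{close} is
\[
3(8/3)^\beta-2(8/5)^\beta.
\]
This equals $1.9987\ldots$ at $\beta=0.391$, and $2.0019\ldots$ at $\beta=0.392$. For all $\beta$ between these values,
\[
2(8/5)^{1-\beta}<3.2<4\qquad\text{and}\qquad2^\beta(6/5)^{1-\beta}>1.4>4/3,
\]
so \eqref{side} holds with room to spare. By continuity, if $k<3$ is close enough to $3$ then some $\beta\in(0.391,0.392)$ satisfies both \eqref{close} and \eqref{side}. Now apply Lemma \ref{plane}, and Theorem \ref{transfer} with $s=2$.
\end{proof}

The choice $a=0$ is a little worse, giving the exponent $1.415\ldots$ at speed $2$, but it leads to a simple formula for every speed. To our recollection the quantity $\log_2(1+1/s)$ already arises in \cite{CMNP} for the fractional game, and the point of the next statement is that the cops are whole.

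\begin{corollary}
For each fixed integer $s\ge2$, a robber of speed $s$ on $[n]^2$ can be covered by $n^{2-\log_2(1+1/s)+o(1)}$ cops.
\end{corollary}

\begin{proof}
With $a=0$ and $2^\beta=1+1/k$, both \eqref{close} and \eqref{side} hold. Apply Theorem \ref{transfer} with $k$ arbitrarily close to $\frac{s+1}{s-1}$.
\end{proof}

We finish this section with two other boards. By \cite[Theorem 1.3]{G}, the number of cops needed on the $n$ by $n$ torus is within a factor of $4$ of $f(n)$, so Theorems \ref{lower} and \ref{upper} hold there too. The upper bound also carries over to the grid studied in \cite{CMNP}.

\begin{corollary}
On $[n]^2$ with the $l_1$ metric, $O(n^{1.392})$ cops can win Covering.
\end{corollary}

\begin{proof}
The map $(x,y)\mapsto(x+y,x-y)$ turns $l_1$ distances into $l_\infty$ distances, and sends $[n]^2$ into a translate of $[2n]^2$. Let $f(2n)$ cops cover the image of the robber. At time $t$, round both coordinates of each cop down to integers with the parity of $t$. The rounded cops take steps $(\pm1,\pm1)$, so their preimages take unit $l_1$ steps in $\Z^2$. One of these preimages is always within $l_1$ distance $1$ of the robber. Accompany each preimage by four more cops on its neighbours, and project every cop coordinatewise onto $[n]^2$.
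\end{proof}

\section{From flows to cops}

In this section we prove Theorem \ref{transfer}. Fix a $k$-flow $(\rho,J)$ as in its statement. Constants may depend on the flow, on $s$ and on $d$. Let $\mu$ be the measure with density $\rho$, let $B=[-1,1]^d$, and put $\sigma=(k+1)/(k-1)$. Our assumption on $k$ says that $\sigma>s$.

We first show that the fluid can keep up with any motion of speed $\sigma$, and not only with a diagonal sprint.

\begin{lemma}\label{hall}
For every compact $A\subset\R^d$ and every $v\in\R^d$,
\[
\mu(A)\le\mu\big(A+v+\sigma^{-1}|v|B\big).
\]
\end{lemma}

\begin{proof}
We may assume that $A$ is non-empty. Let $e=(1,\dots,1)$. Since $(\sigma-1)k=\sigma+1$, property (F2) says that
\begin{equation}\label{centred}
|(\sigma-1)J-\sigma\rho e|\le\rho.
\end{equation}
Let $D(x)$ be the $l_\infty$ distance from $x$ to $A$, so that $\|\nabla D\|_1\le1$ almost everywhere. Given $\eta>0$, take a smooth non-increasing function $\chi$ which is $1$ on $(-\infty,0]$ and $0$ on $[\eta,\infty)$. For $t\ge0$ put $\varphi_t(x)=\chi(D(x-\sigma te)-t)$. Almost everywhere we have
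\[
\partial_t\varphi_t=-\sigma e\cdot\nabla\varphi_t+|\chi'|\ge-\sigma e\cdot\nabla\varphi_t+\|\nabla\varphi_t\|_1.
\]
By \eqref{centred}, this gives $\rho\,\partial_t\varphi_t\ge-(\sigma-1)J\cdot\nabla\varphi_t$. By (F3), then, $\int\varphi_t\,d\mu$ is non-decreasing in $t$. Letting $\eta\to0$ we obtain
\[
\mu(A)\le\mu(A+\sigma te+tB).
\]
By the symmetry in (F1), the same is true for every $e\in\{-1,1\}^d$. As $B$ is the convex hull of these vectors, we can write $v=\sum_e\sigma t_ee$ with $t_e\ge0$ and $\sum_et_e=|v|/\sigma$. Applying the last inequality once for each $e$ completes the proof.
\end{proof}

The robber is slower than $\sigma$, so we have some speed to spare. We spend part of it on drawing the fluid in towards him. Because $\alpha>1$, this creates a surplus everywhere, which will later pay for rounding errors.

Fix a negative power of two $\epsilon$ with $s/\sigma\le1-3\epsilon$. Let $\Lambda=\epsilon\Z^d$, and for $x\in\Lambda$ put $C_x=x+[0,\epsilon]^d$ and $w(x)=\mu(C_x)$. In the next lemma, $p_v(y,x)$ is the amount of fluid that goes from offset $y$ to offset $x$ when the robber moves by $v$. The actual displacement of this fluid is $x+v-y$.

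\begin{lemma}\label{kernel}
There is a constant $c>0$ such that, for each $v\in\Z^d$ with $|v|\le s$, there is a function $p_v:\Lambda^2\to[0,\infty)$ satisfying
\begin{enumerate}
\item[(i)] $p_v(y,x)=0$ unless $|x+v-y|\le1-\epsilon$;
\item[(ii)] $\sum_yp_v(y,x)=w(x)$ for every $x$;
\item[(iii)] $\sum_xp_v(y,x)\le\big(1-\frac{c}{1+|y|}\big)w(y)$ for every $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\subset\Lambda$ be finite, and let $A=\bigcup_{x\in X}C_x$. Let $Y$ be the set of $y\in\Lambda$ such that $|x+v-y|\le1-\epsilon$ for some $x\in X$. The cubes $C_y$ with $y\in Y$ cover $A+v+(1-2\epsilon)B$. So Lemma \ref{hall} gives
\[
\mu(A+\epsilon B)\le\sum_{y\in Y}w(y).
\]
Use polar coordinates $z=r\omega$, with $|\omega|=1$. By homogeneity, $\mu$ is the product of $r^{\alpha-1}\,dr$ and a measure in $\omega$. The map $r\omega\mapsto(r+\epsilon)\omega$ sends $A\setminus\{0\}$ injectively into $A+\epsilon B$, and therefore
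\[
\mu(A+\epsilon B)\ge\int_A\Big(1+\frac{\epsilon}{|z|}\Big)^{\alpha-1}d\mu(z)\ge\sum_{x\in X}q(x)w(x),\quad\text{where }q(x)=\Big(1+\frac{\epsilon}{1+|x|}\Big)^{\alpha-1}.
\]
This is Hall's condition for meeting the demands $q(x)w(x)$ from the supplies $w(y)$, using only the pairs allowed by (i). By the max-flow min-cut theorem, any finite set of the demands can be met. Each point lies in only finitely many allowed pairs, so by compactness all of them can be met at once.

Let $p_v(y,x)$ be the amount sent from $y$ to $x$, divided by $q(x)$. Then (i) and (ii) hold. An allowed pair has $|x|\le|y|+s+1$, and so $1/q(x)\le1-c/(1+|y|)$ for a suitable constant $c>0$. This gives (iii).
\end{proof}

We now replace the fluid by cops. One general way to assemble a team from randomised strategies is to choose cops until every robber trajectory has been dealt with, as in Erde's proof of the weak Meyniel conjecture \cite{E}. That costs a factor of the logarithm of the number of trajectories, which here has order $n$ and is far too large.

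Instead we round the fluid edge by edge in a network, an idea familiar from discrete load balancing \cite{RSW}. At distance $r$ from the robber, our network has a mesh proportional to $r$ in both space and time. This keeps its degrees bounded, so the rounding error at a node is $O(1)$, while the surplus there is at least of order $r^{\alpha-1}$. The cops run a little behind the fluid, so that they always know where it went next.

\begin{lemma}\label{infinite}
Against a robber of speed $s$ who starts at the origin of $\Z^d$, there is a winning strategy for an infinite team of cops, of whom only $O(r^\alpha)$ start within distance $r$ of the origin, for all $r\ge1$.
\end{lemma}

\begin{proof}
Let $R_t$ be the robber's position at time $t$, and let $v_t=R_t-R_{t-1}$.

\emph{The fluid.} Start with an amount $w(y)$ at each offset $y\in\Lambda$. In round $t$, a proportion $p_{v_t}(y,x)/w(y)$ of the fluid at offset $y$ moves to offset $x$, and whatever is left over evaporates. Formally, the amount following the offsets $y_0,\dots,y_t$ is
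\[
w(y_0)\prod_{i=1}^t\frac{p_{v_i}(y_{i-1},y_i)}{w(y_{i-1})},
\]
which depends only on $R_0,\dots,R_t$. By Lemma \ref{kernel}, the amount at offset $x$ is $w(x)$ at all times. In one round the actual position $R_t+y_t$ changes by at most $1-\epsilon$, and the offset changes by at most $s+1$.

\emph{Cells.} Fix a negative power of two $\delta\le\epsilon/(2s+10)$. As $\epsilon\le1/4$, we have $\delta<1/(4s+4)$. For $j\ge0$ let $U_j=[-2^{j+1}/\delta,2^{j+1}/\delta)^d$, let $U_{-1}=\emptyset$, and call $U_j\setminus U_{j-1}$ \emph{level $j$}. Divide level $j$ into half-open dyadic cubes of side $\max(\epsilon,\delta2^j)$. A \emph{cell} is the intersection of one of these cubes with $\Lambda$. Each level has at most $N=(4/\delta^2)^d$ cells, and a cell of level $j$ has diameter at most $\delta2^j$. The cells of level $0$ are single points. Choose a point $x_Q$ in each cell $Q$.

By (F1), a cell $Q$ of level $j$ holds an amount $w(Q)=\sum_{y\in Q}w(y)=\Theta(2^{j\alpha})$ of fluid. By Lemma \ref{kernel}(iii), the amount that evaporates from it in any one round is $\Omega(2^{j(\alpha-1)})$. So, after multiplying $w$ and all the $p_v$ by a large constant, we may assume that at least $12N$ evaporates from every cell in every round.

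\emph{Stations.} A \emph{station} is a pair $\nu=(Q,t)$, where $Q$ is a cell of some level $j$ and $t\ge0$ is a multiple of $2^j$. Fluid \emph{visits} $\nu$ if its offset at time $t$ is in $Q$. So the amount visiting $\nu$ is exactly $w(Q)$. Let $F(\nu,\nu')$ be the amount that visits $\nu$ and whose next visit is to $\nu'$.

Consider fluid visiting a station $(Q,t)$ of level $j$. Over the next $2^{j+1}$ rounds its offset changes by at most $(s+1)2^{j+1}<2^{j-1}/\delta$, so it stays in levels $j-1$, $j$ and $j+1$. One of these rounds ends at a multiple of $2^{j+1}$. Hence, unless the fluid evaporates first, its next visit is at a time $t+u$ where
\begin{equation}\label{hop}
u\in\{2^{j-1},\,2\cdot2^{j-1},\,3\cdot2^{j-1},\,4\cdot2^{j-1}\}.
\end{equation}
In particular, for each $\nu$ there are at most $12N$ stations $\nu'$ with $F(\nu,\nu')>0$. Of the fluid visiting $\nu=(Q,t)$, at least $12N$ evaporates in round $t+1$ and makes no further visit. Therefore
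\begin{equation}\label{out}
\sum_{\nu'}\lceil F(\nu,\nu')\rceil\le w(Q).
\end{equation}
On the other hand, all of the fluid visits a station at time $0$. So if $\nu'=(Q',t')$ with $t'>0$, then
\begin{equation}\label{in}
\sum_\nu\lceil F(\nu,\nu')\rceil\ge\sum_\nu F(\nu,\nu')=w(Q').
\end{equation}

\emph{The strategy.} For the moment, let the cops move in $\R^d$ in continuous time, with speed at most $1$, learning $R_t$ at time $t$. To each station $\nu=(Q,t)$ we assign the place and time
\[
P(\nu)=R_t+x_Q,\qquad\theta(\nu)=t+2+2\delta|x_Q|.
\]
For each cell $Q$, start $\lceil w(Q)\rceil$ cops at $x_Q$ and have them wait there until time $\theta(Q,0)$. At time $\theta(\nu)$, station $\nu$ sends $\lceil F(\nu,\nu')\rceil$ of its cops to each station $\nu'$. They travel in a straight line, so as to reach $P(\nu')$ at time $\theta(\nu')$. Any cops not sent on take no further part. There are three things to check.

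First, the cops know where to go. If $\nu=(Q,t)$ has level $j\ge1$ then $|x_Q|\ge2^j/\delta$, and so $\theta(\nu)\ge t+2^{j+1}$. This inequality also holds when $j=0$. By \eqref{hop}, the amounts $F(\nu,\nu')$ and the relevant places $P(\nu')$ are determined by the robber's moves up to time $t+2^{j+1}$.

Secondly, they arrive on time. Suppose that $F(\nu,\nu')>0$, where $\nu'=(Q',t+u)$. By \eqref{hop}, the diameters of $Q$ and $Q'$ add up to at most $3\delta2^j\le6\delta u$. Since some fluid makes this journey, we have
\[
|P(\nu')-P(\nu)|\le(1-\epsilon+6\delta)u\qquad\text{and}\qquad|x_{Q'}-x_Q|\le(s+2)u.
\]
By the choice of $\delta$, it follows that
\[
\theta(\nu')-\theta(\nu)\ge\big(1-2\delta(s+2)\big)u\ge(1-\epsilon+6\delta)u\ge|P(\nu')-P(\nu)|.
\]
Thirdly, there are enough cops. By induction on $t$, using \eqref{in}, each station $(Q,t)$ receives at least $w(Q)$ cops, and by \eqref{out} this is as many as it has to send.

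Now $(\{0\},t)$ is a station for every $t\ge0$, so there is a cop at $R_t$ at time $t+2$. There is also a cop at $R_0$ at times $0$ and $1$. So at every integer time some cop is on a point of $\Z^d$ within distance $2s$ of the robber. Look at the cops only at integer times, and round their coordinates down. This gives legal moves in $\Z^d$, and the positions at time $t$ depend only on $R_0,\dots,R_t$. Finally, replace each cop by a rigid cube of $(4s+1)^d$ cops centred on him. The robber is then always covered. Level $j$ contributes $O(2^{j\alpha})$ cops at the start, and summing over levels gives the required bound.
\end{proof}

It remains to return to the finite grid. We use teams that work in shifts against a phantom robber, a device taken from \cite[Corollary 2.2]{G}. Here three teams are enough.

\begin{proof}[Proof of Theorem \ref{transfer}]
Take the grid to be $\{0,\dots,n-1\}^d$. Projecting coordinatewise onto the grid does not increase distances, so we may always replace a cop by his projection. A \emph{team} consists of those cops from Lemma \ref{infinite} who start within distance $3n$ of the origin. There are $O(n^\alpha)$ of them, and none of the others could reach the grid within $2n$ rounds.

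A team beginning a shift at time $t_0$ plays the strategy of Lemma \ref{infinite} for $2n$ rounds against a phantom robber. At time $t_0+u$, each coordinate of the phantom is the minimum of $u$ and the corresponding coordinate of the real robber. The phantom starts at the origin, has speed at most $s$, and coincides with the real robber once $u\ge n$. So the team covers the real robber from time $t_0+n$ to time $t_0+2n$. It then spends $n$ rounds walking back to its starting positions.

We use three teams, whose shifts begin at the times congruent to $0$, $n$ and $2n$ modulo $3n$. Between them they cover the robber at all times. To find their positions at time $0$, we pretend that the robber stood on his starting vertex at all negative times.
\end{proof}

\section{Higher dimensions}

Gillott \cite[Theorem 2.1]{G} showed that, in one dimension, covering the robber at a single prescribed time $T$ takes $\Theta(T^{1/2})$ cops. Our flow in $\R^d$ is motivated by this. The largest coordinate of a cop's offset serves as his clock, and each of the other $d-1$ coordinates costs about $1/2$ in the exponent. Cops who have passed the robber run the same motion in reverse, which restores the density behind him.

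\begin{theorem}\label{high}
For each fixed $d\ge2$, Covering on $[n]^d$ can be won by $n^{(d+1)/2+o(1)}$ cops.
\end{theorem}

\begin{proof}
Let $1<k<3$, and define $\beta$ by $(k+1)^\beta=2$. We construct a $k$-flow of exponent $\alpha=1+(d-1)\beta$. As $k\to3$ we have $\beta\to1/2$, so the result will follow from Theorem \ref{transfer}.

Put $h(r,y)=(r+k|y|)^{\beta-1}$, and let
\[
g(z)=\begin{cases}1&\text{if }-1\le z\le0,\\ 2(1+kz)^{1-\beta}-1&\text{if }0\le z\le1.\end{cases}
\]
Then $g$ is continuous and non-decreasing, with $g(-1)=1$ and $g(1)=k$. The product $h(r,y)g(y/r)$ equals $(r-ky)^{\beta-1}$ when $y<0$, and equals $2r^{\beta-1}-(r+ky)^{\beta-1}$ when $y>0$. In both cases
\begin{equation}\label{oned}
k\,\partial_rh(r,y)+\partial_y\big(h(r,y)g(y/r)\big)=0.
\end{equation}
On the cone where $x_1>\max_{i\ge2}|x_i|$, define
\[
\rho(x)=\prod_{i=2}^dh(x_1,x_i),\qquad J(x)=\rho(x)\big(k,\,g(x_2/x_1),\dots,g(x_d/x_1)\big).
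\]
There are $2d$ such cones, one for each face of the cube. Extend $\rho$ to all of them by the symmetries of the cube, and note that it is then continuous away from the origin. Extend $J$ by requiring that it commutes with permutations of the coordinates and that $J(-x)=J(x)$. Properties (F1) and (F2) are immediate.

Inside the first cone $J$ is locally Lipschitz. By the product rule, its divergence is a sum of $d-1$ terms, each of which vanishes by \eqref{oned}. By symmetry, the divergence vanishes inside every cone.

Next we check that the normal component of $J$ is the same on the two sides of each wall between cones. Up to our symmetries there are two walls. On the wall $x_1=x_2>0$ we have $J_1=J_2=k\rho$ on both sides, so $J_1-J_2$ is zero on both sides. On the wall $x_1=-x_2>0$ we have $(J_1,J_2)=(k\rho,\rho)$ on one side and $(J_1,J_2)=(\rho,k\rho)$ on the other, so $J_1+J_2$ is the same on both sides.

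Now apply the divergence theorem to $\varphi J$ in each cone, with the cube $\{|x|\le r\}$ removed. The contributions of the walls cancel. The contribution of the small cube is $O(r^{\alpha-1})$, which tends to $0$ with $r$. This proves (F3).
\end{proof}

The same flows, with $k$ close to $\frac{s+1}{s-1}$, deal with a robber of speed $s$. The exponent is then $1+(d-1)/\log_2\frac{2s}{s-1}+o(1)$.

\section{Open Questions}

The main problem is still to find the exponent in two dimensions. We have not shown that it exists.

\begin{question}
Does $\log f(n)/\log n$ converge, and if so to which point of $[1.3573,1.392]$?
\end{question}

Our fluid keeps the same density around the robber whatever he has done. There is no reason why the best strategy should behave like this, and letting the density depend on his recent moves seems the most promising way to lower the upper bound further.

In high dimensions the exponent now lies between $d/2$ and $(d+1)/2$. The other half of \cite[Question 5.1]{G}, which asks whether it stays bounded away from $d/2$, remains open. A positive answer to the following question would settle it.

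\begin{question}
Given $\eta>0$, is it true for all sufficiently large $d$ that $O(n^{d/2+\eta})$ cops can win Covering on $[n]^d$?
\end{question}

\end{document}
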